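\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\sqrtn}{\sqrt{N}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[A short proof of universality of zero correlations]
{A short proof of universality and scaling of correlations between zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher, Shiffman and Zelditch proved that the correlations between common zeros
of Gaussian random sections of the powers $L^N$ of a positive line bundle
converge, at scale $N^{-1/2}$, to universal limits. We give a short proof of
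this theorem in all dimensions and codimensions, with the original error bound
$O(N^{-1/2})$ for all derivatives. The only non-elementary input is
H\"ormander's $L^2$ estimate, which is used once.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the small-scale behavior of the common zero set
$Z_s$ of $k$ independent Gaussian sections $s_1,\dots,s_k\in H^0(M,L^N)$. Here
$(L,h)$ is a positive Hermitian line bundle over a compact complex manifold $M$
of dimension $m\ge k$, and $M$ carries the K\"ahler form $\om$ given by the
curvature of $h$. Volume along $Z_s$ is a random measure $|Z_s|$ on $M$. The
density of the expectation of $|Z_s|\times\dots\times|Z_s|$ at an $n$-tuple of
distinct points is the {\it $n$-point zero correlation function\/} $K^N_{nk}$.
Our aim is a short proof (Theorem \ref{main}) of the universality theorem of
Bleher, Shiffman and Zelditch \cite{BSZ1}:

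\medskip
\begin{quote}{\it
In holomorphic coordinates centered at any point of $M$ and unitary at that
point,
$$N^{-nk}K^N_{nk}\Big(\frac{z^1}{\sqrtn},\dots,\frac{z^n}{\sqrtn}\Big)
=K^\infty_{nkm}(z^1,\dots,z^n)+O(N^{-1/2})$$
with all derivatives, locally uniformly on $n$-tuples of distinct points of
$\C^m$. The limit is a rational function of $z^p_q$, $\bar z^p_q$ and
$e^{z^p\cdot\bar z^{p'}}$ that depends only on $n,k,m$.}
\end{quote}
\medskip

As in \cite{BSZ1}, the proof has two parts: the correlations are expressed
through the covariance kernel of the random section, and the scaling limit of
this kernel is found. We base each part on an exact identity where the earlier
arguments use an approximation. The first part is Theorem \ref{zeros}:

\medskip
\begin{quote}{\it
If a Gaussian holomorphic map to $\C^r$ has invertible covariance matrix $A(z)$,
then the expected volume of its zero set is computed by the $(r,r)$-form
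$$\Ga(A)=\frac{\det\big[\frac{i}{2\pi}(\ddbar A-\partial A\,A^{-1}\wedge\dbar A)\big]}
{\det A}\,.$$}
\end{quote}
\medskip

In \cite{BSZ1} this role is played by a general Kac--Rice formula. Its proof
requires nondegenerate $1$-jets, a bound on the volumes of zero sets, and a
continuity argument to pass from nearby level sets to the zero set. (For $k=1$
one can use the Poincar\'e--Lelong formula instead \cite{BSZ2}.) We solve the
equations for $r$ of the Gaussian coefficients. The zero set is then itself a
level set at a random level, so Fubini's theorem applies directly, and none of
the three requirements arises. The formula is not new: $\Ga(A)$ is a top Chern
form, and expected zero currents are identified with Chern forms in
\cite{EK,SZ} and, for vector bundles, in \cite{BCLM}. Solving for coefficients
is also a known device; see \cite{GKZ} for real polynomials. The reduction from
$n$ points to one by passing to $M^n$ is taken from \cite{BSZ1}.

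The second part, which carries the main difficulty, is Theorem \ref{kernel}:

\medskip
\begin{quote}{\it
In a suitable holomorphic frame, the rescaled Bergman kernel of $L^N$ equals
$e^{z\cdot\bar w}+O(N^{-1/2})$, locally uniformly with all derivatives.}
\end{quote}
\medskip

In \cite{BSZ1} this is deduced from the Boutet de Monvel--Sj\"ostrand parametrix
\cite{BS} by stationary phase on a circle bundle. It also follows from the heat
kernel analysis of \cite{DLM}, and a compactness argument gives the limit without
the rate \cite{Be}. The simplest proofs with a rate that we know, and the closest
to ours, are those of Berman, Berndtsson and Sj\"ostrand \cite{BBS} and of
Hezari, Kelleher, Seto and Xu \cite{HKSX}. They yield complete expansions, which
we do not attempt. But even when cut down to the leading term they take four
steps:
\begin{enumerate}
\item[(a)] a local reproducing formula, with a remainder that must be estimated
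for arbitrary holomorphic functions;
\item[(b)] an a priori bound on the Bergman kernel, to control that remainder;
\item[(c)] H\"ormander's estimate for a $\dbar$-equation;
\item[(d)] the passage from an $L^2$ bound to a pointwise bound for its solution.
\end{enumerate}

We keep only (c). Instead of a holomorphic kernel that nearly reproduces, we use
a nearly holomorphic section $v_w$ that reproduces exactly, by the mean value
property. The Bergman kernel is then the inner product of the projections of
$v_w$ and $v_z$, so an $L^2$ estimate already determines it pointwise. Writing a
Bergman kernel as the projection of a radial bump function is an idea of Kerzman
\cite{Ke}. Correcting a truncated Gaussian by H\"ormander's estimate is Tian's
method of peak sections \cite{Ti}, and a cutoff at an intermediate power of $N$
appears in \cite{HKSX}. Our observation is that Kerzman's bump, divided by the
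weight, can be chosen to be an approximate peak section. We know of no earlier
use of this combination.

Section \ref{notation} fixes the notation and states the two results that we
quote. The proof occupies \S\S\ref{correlations}--\ref{scaling}. In
\S\ref{formulas} we put the limit in the other form stated in \cite{BSZ1}, in
terms of the Heisenberg Szeg\"o kernel, and check it against known cases.

\section{Notation and background}\label{notation}

We write $z\cdot\bar w=\sum z_q\bar w_q$, and $\beta^{[j]}=\beta^j/j!$ for a
$2$-form $\beta$. The standard Gaussian measure on $\C^d$ is identified with the
form
$$\gamma_d=e^{-|c|^2}\prod_{j=1}^d\frac{i}{2\pi}\,dc_j\wedge d\bar c_j\,.$$
For a space $X$, we let $X_n\subset X^n$ be the set of $n$-tuples of distinct
points.

\subsection{Random sections and their zeros}

If $e_L$ is a local holomorphic frame of $L$ and $\|e_L\|_h^2=e^{-\phi}$, then
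$\om=\frac i2\ddbar\phi$. For sections of $L^N$ we use the inner product
\begin{equation}\label{inner}
\langle s,t\rangle=\Big(\frac N\pi\Big)^m\int_M h^N(s,t)\,\om^{[m]}\,,
\end{equation}
and we denote by $\Pi_N$ the orthogonal projection onto $H^0(M,L^N)$. A {\it
random section\/} is $\sum c_\alpha\sigma_\alpha$, where
$\sigma_1,\dots,\sigma_{d_N}$ is an orthonormal basis of $H^0(M,L^N)$ and $c$ has
law $\gamma_{d_N}$. The factor $(N/\pi)^m$, which is absent from \cite{BSZ1},
multiplies the random section by a constant and has no effect on its zeros.

Let $1\le k\le m$, and let $Z_s$ be the common zero set of independent random
sections $s_1,\dots,s_k$. The measure $|Z_s|$ is given by
$(|Z_s|,\psi)=\int_{Z_s}\psi\,\om^{[m-k]}$, the integral being over the points
where $Z_s$ is a submanifold of codimension $k$. We use the same notation for
zero sets in other K\"ahler manifolds. The function $K^N_{nk}$ is the continuous
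density of $\E|Z_s|^n$ with respect to the product volume on $M_n$. Its existence
at the points we consider will be part of the proof.

\subsection{Scaled coordinates}\label{chart}

Fix $z^0\in M$ and holomorphic coordinates $\zeta$ centered at $z^0$, defined
near a ball $|\zeta|\le\delta$, such that
$\om(z^0)=\frac i2\sum d\zeta_q\wedge d\bar\zeta_q$. By Taylor's formula,
$\phi=\operatorname{Re}p+|\zeta|^2+O(|\zeta|^3)$ for a holomorphic polynomial $p$.
Replacing $e_L$ by $e^{p/2}e_L$, we may assume that
\begin{equation}\label{taylor}
\phi(\zeta)=|\zeta|^2+O(|\zeta|^3)\,.
\end{equation}
In the scaled coordinates $z=\sqrtn\,\zeta$, the form $N\om$ becomes
\begin{equation}\label{omegaN}
\om_N=\frac i2\sum_{q,q'}\phi_{q\bar q'}(z/\sqrtn)\,dz_q\wedge d\bar z_{q'}\,,
\qquad \phi_{q\bar q'}=\frac{\partial^2\phi}{\partial\zeta_q\partial\bar\zeta_{q'}}\,.
\end{equation}
We say that $f$ {\it represents\/} a section $s$ of $L^N$ if
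$s(z/\sqrtn)=f(z)\,e_L^{\otimes N}$. If $f,g$ represent $s,t$, and $t$ is
supported in the chart, then (\ref{inner}) reads
\begin{equation}\label{weight}
\langle s,t\rangle=\int f\bar g\,\rho_N\,d\gamma_m\,,\qquad
\rho_N(u)=e^{|u|^2-N\phi(u/\sqrtn)}\,\det\big(\phi_{q\bar q'}(u/\sqrtn)\big)\,.
\end{equation}
With $f_\alpha$ representing $\sigma_\alpha$, the {\it scaled Bergman kernel\/} is
$$S_N(z,w)=\sum_\alpha f_\alpha(z)\overline{f_\alpha(w)}\,.$$
It is the covariance of the function that represents a random section.

\subsection{Two classical results}

The first is H\"ormander's estimate \cite{Ho}, in the following form
\cite[Th.~4.1]{De}. {\it Let $E$ be a Hermitian holomorphic line bundle over a
compact K\"ahler manifold $(M,\om)$ whose curvature satisfies $i\Theta_E\ge a\om$,
$a>0$. Then every $\dbar$-closed $E$-valued $(m,1)$-form $g$ in $L^2$ equals
$\dbar u$ for some $u$ with $\|u\|^2\le C_0a^{-1}\|g\|^2$.} The number $C_0$
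depends only on the convention for norms of forms.

For large $N$ this applies to $E=L^N\otimes K_M^{-1}$ with $a=N$, and $E$-valued
$(m,q)$-forms are $L^N$-valued $(0,q)$-forms. If $g=\dbar v$, then $v-u$ is
holomorphic. Hence every smooth section $v$ of $L^N$ satisfies
\begin{equation}\label{hormander}
\|v-\Pi_Nv\|^2\le \frac{C_0}{N}\,\|\dbar v\|^2\,.
\end{equation}

The second is Wick's formula \cite[Ch.~1]{Ja}. {\it If $X_j,Y_j$ are complex
linear forms in a standard complex Gaussian vector, then}
\begin{equation}\label{wick}
\E\prod_{j=1}^rX_j\overline{Y_j}
=\sum_{\nu\in\mathfrak S_r}\prod_{j=1}^r\E\big(X_j\overline{Y_{\nu(j)}}\big)\,.
\end{equation}

\section{Correlation functions}\label{correlations}

\subsection{Zeros of a Gaussian holomorphic map}

Matrices of forms are multiplied using the wedge product, and $^*$ denotes the
conjugate transpose. Since $2$-forms commute, a square matrix of $2$-forms has a
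determinant. For a smooth invertible matrix function $A$ we put
\begin{equation}\label{Gamma}
\La(A)=\ddbar A-\partial A\,A^{-1}\wedge\dbar A\,,\qquad
\Ga(A)=\frac{\det\big(\frac{i}{2\pi}\La(A)\big)}{\det A}\,.
\end{equation}

\begin{theo}\label{zeros}
Let $\Omega\subset\C^D$ be an open set with a K\"ahler form $\beta$, and let
$r\le D$. Let $G$ be a holomorphic $r\times d$ matrix function on $\Omega$ such
that $A=GG^*$ is everywhere invertible, and let $c$ have law $\gamma_d$. Then
almost surely $0$ is a regular value of $Gc:\Omega\to\C^r$, and
$$\E|Z_{Gc}|=\Ga(A)\wedge\beta^{[D-r]}\,.$$
\end{theo}

\begin{proof}
Fix $a\in\Omega$, and write $G=(P,Q)$ and $c=(x,y)$, where $P$ is $r\times r$ and
$x\in\C^r$. Multiplying $G$ on the right by a constant unitary matrix changes
neither $A$ nor the law of $Gc$, so we may assume that $Q(a)=0$. Then $P$ is
invertible on a neighborhood $W$ of $a$, and there
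$$Gc=P(x-g_y)\,,\qquad g_y=-P^{-1}Qy:W\to\C^r\,.$$
Thus $Z_{Gc}\cap W$ is the level set $\{g_y=x\}$. For each $y$, almost every $x$
is a regular value of $g_y$ by Sard's theorem. This gives the first assertion.

For fixed $y$ and continuous $\psi\ge0$ with compact support in $W$,
$$\int_{\C^r}\Big(\int_{\{g_y=x\}}\psi\,\beta^{[D-r]}\Big)\,d\gamma_r(x)
=\int_W\psi\;g_y^*\gamma_r\wedge\beta^{[D-r]}\,.$$
Indeed, the critical points of $g_y$ contribute to neither side. Near any other
point the components of $g_y$ are part of a holomorphic coordinate system, in
which the identity is Fubini's theorem. Averaging over $y$, we find that on $W$
$$\E|Z_{Gc}|=\E(g_y^*\gamma_r)\wedge\beta^{[D-r]}\,.$$
The form $\E(g_y^*\gamma_r)$ is continuous, because $g_y^*\gamma_r=O(|y|^{2r})$
locally uniformly. So $\E|Z_{Gc}|$ has a continuous density near every point.
Such a density is unique and $a$ is arbitrary, so it remains to show that
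$\E(g_y^*\gamma_r)=\Ga(A)$ at the one point $a$.

At $a$ we have $g_y=0$, $dg_y=-P^{-1}\eta$ with $\eta=(dQ)y$, and
$|\det P|^2=\det A$. Hence
$$\E(g_y^*\gamma_r)
=\frac1{\det A}\,\E\prod_{j=1}^r\frac{i}{2\pi}\,\eta_j\wedge\bar\eta_j
=\frac{\det\big(\frac{i}{2\pi}\,dQ\wedge dQ^*\big)}{\det A}\,.$$
The second equality is (\ref{wick}): moving each $1$-form $\bar\eta_{\nu(j)}$
next to its partner $\eta_j$ produces the sign of $\nu$. Finally, since $G$ is
holomorphic,
$$\La(A)=dG\,(I-G^*A^{-1}G)\wedge dG^*\,.$$
At $a$ the matrix $I-G^*A^{-1}G$ is the projection $(x,y)\mapsto(0,y)$, so
$\La(A)=dQ\wedge dQ^*$ there.
\end{proof}

\subsection{Correlations and the Bergman kernel}

For $n$-tuples $z=(z^1,\dots,z^n)$ of points in the scaled chart, put
$$A_N(z)=\big(S_N(z^p,z^{p'})\big)_{1\le p,p'\le n}\,,\qquad
\beta_N=\om_N(z^1)+\dots+\om_N(z^n)\,.$$

\begin{cor}\label{npoint}
On the open set where $A_N$ is invertible, $K^N_{nk}(z/\sqrtn)$ exists and
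\begin{equation}\label{KN}
N^{-nk}K^N_{nk}\Big(\frac z{\sqrtn}\Big)
=\frac{\Ga(A_N)^k\wedge\beta_N^{[nm-nk]}}{\beta_N^{[nm]}}\,.
\end{equation}
\end{cor}

\begin{proof}
Let $F_j$ represent $s_j$, and apply Theorem \ref{zeros}, with the form
$\beta_N$, to the map $z\mapsto\big(F_j(z^p)\big)_{j,p}\in\C^{nk}$. Its
covariance matrix $A$ consists of $k$ diagonal blocks equal to $A_N$, so
$\Ga(A)=\Ga(A_N)^k$. Its zero set is $Z_s\times\dots\times Z_s$. When $0$ is a
regular value, this is locally a product of submanifolds of codimension $k$, and
its volume measure is the product of theirs. So the right side of (\ref{KN}) is
the correlation function for the metric $N\om$. Passing from $\om$ to $N\om$
multiplies $|Z_s|^n$ by $N^{n(m-k)}$ and the volume form of $M^n$ by $N^{nm}$,
which accounts for the factor $N^{-nk}$.
\end{proof}

\section{Scaling and universality}\label{scaling}

\subsection{A reproducing formula in the flat model}

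The Bargmann--Fock reproducing formula stays exact after a cutoff, provided that
the cutoff is radial about the point of evaluation.

\begin{lem}\label{meanvalue}
Let $\chi$ be a continuous radial function on $\C^m$, supported in $|t|\le b$,
with $\int\chi\,d\gamma_m=1$. If $f$ is holomorphic near the ball $|u-w|\le b$,
then
$$\int f(u)\,e^{w\cdot\bar u}\,\chi(u-w)\,d\gamma_m(u)=f(w)\,.$$
\end{lem}

\begin{proof}
The substitution $u=w+t$ turns the integral into
$\int f(w+t)e^{-t\cdot\bar w}\chi(t)\,d\gamma_m(t)$. The function
$f(w+t)e^{-t\cdot\bar w}$ is holomorphic in $t$, so its mean over each sphere
about $0$ is $f(w)$.
\end{proof}

\subsection{Scaling limit of the Bergman kernel}

\begin{theo}\label{kernel}
We have $S_N(z,w)=e^{z\cdot\bar w}+O(N^{-1/2})$ in the $C^\ell$ norm on compact
subsets of $\C^m\times\C^m$, for every $\ell\ge0$.
\end{theo}

\begin{proof}
Both kernels are holomorphic in $(z,\bar w)$, so by Cauchy's estimates it
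suffices to treat $\ell=0$. Fix $R$, let $|z|,|w|\le R$, and let $N$ be large.
Constants $C$ are independent of $N,z,w$.

Choose a smooth radial function $\chi$ on $\C^m$ that equals $1$ for $|t|\le1$
and $0$ for $|t|\ge2$. Put $\chi_N(t)=a_N\chi(N^{-1/6}t)$, with the constant
$a_N$ chosen so that $\int\chi_N\,d\gamma_m=1$. Let $v_w$ be the smooth global
section of $L^N$ represented by
$$\tau_w(u)\,e^{u\cdot\bar w}\,,\qquad \tau_w(u)=\frac{\chi_N(u-w)}{\rho_N(u)}\,.$$
Both $\tau_w$ and $v_w$ are supported in the ball $|u|\le3N^{1/6}$, which lies in
the scaled chart, and are extended by zero.

If $f$ represents $s\in H^0(M,L^N)$, then the weight in (\ref{weight}) cancels,
and Lemma \ref{meanvalue} gives $\langle s,v_w\rangle=f(w)$. Therefore
\begin{equation}\label{exact}
\begin{aligned}
S_N(z,w)&=\sum_\alpha\langle\sigma_\alpha,v_z\rangle\langle v_w,\sigma_\alpha\rangle
=\langle\Pi_Nv_w,\Pi_Nv_z\rangle\\
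&=\langle v_w,v_z\rangle-\langle v_w-\Pi_Nv_w,\;v_z-\Pi_Nv_z\rangle\,.
\end{aligned}
\end{equation}
Both terms are controlled by one bound, valid on all of $\C^m$:
\begin{equation}\label{tau}
|\tau_w-1|+|d\tau_w|\le C\ep\,,\qquad \ep(u)=N^{-1/2}(1+|u|)^3\,.
\end{equation}

Outside the ball $|u|\le3N^{1/6}$, this holds because $\tau_w=0$ and $\ep\ge1$.
On the ball $\ep$ is bounded, so it is enough to check the same bound for each of
the three factors of $\tau_w$. First, (\ref{taylor}) and Taylor's formula give
$|\log\rho_N|+|d\log\rho_N|\le C\ep$. Thus $1/\rho_N$ satisfies the bound, and
$\rho_N\le C$, on the ball. Second, $\chi(N^{-1/6}(u-w))$ satisfies it on all of
$\C^m$: this function and its gradient are bounded, it equals $1$ for
$|u-w|<N^{1/6}$, and elsewhere $\ep\ge(1+R)^{-3}$. Third, taking $w=0$ in the
second bound and integrating against $\gamma_m$ gives $a_N=1+O(N^{-1/2})$.

For the first term of (\ref{exact}), we use (\ref{weight}) and apply Lemma
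\ref{meanvalue} to $f(u)=e^{u\cdot\bar w}$ at the point $z$:
\begin{align*}
\big|\langle v_w,v_z\rangle-e^{z\cdot\bar w}\big|
&=\Big|\int(\tau_w(u)-1)\,e^{u\cdot\bar w+z\cdot\bar u}\,\chi_N(u-z)\,d\gamma_m(u)\Big|\\
&\le C\int\ep\,e^{2R|u|}\,d\gamma_m=O(N^{-1/2})\,.
\end{align*}
For the second term we use (\ref{hormander}). The factor $1/N$ there converts
the squared $\om$-norm of a $1$-form into its squared $\om_N$-norm, which by
(\ref{omegaN}) is uniformly comparable to the Euclidean one. As
$e^{u\cdot\bar w}$ is holomorphic in $u$,
$$\|v_w-\Pi_Nv_w\|^2\le C\int|\dbar\tau_w|^2\,|e^{u\cdot\bar w}|^2\rho_N\,d\gamma_m
\le C\int\ep^2e^{2R|u|}\,d\gamma_m=O(N^{-1})\,.$$
The same holds for $v_z$, so the second term is $O(N^{-1})$ by the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Scaling limit of the correlations}

On $(\C^m)^n$ we put
$$A_\infty(z)=\big(e^{z^p\cdot\bar z^{p'}}\big)_{1\le p,p'\le n}\,,\qquad
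\beta_\infty=\frac i2\sum_{p,q}dz^p_q\wedge d\bar z^p_q\,.$$
The following is the main theorem of \cite{BSZ1} (Theorem 3.4 of the April 1999
preprint, Theorem 3.6 of the published version).

\begin{theo}\label{main}
Let $(L,h)$ be a positive Hermitian line bundle over a compact complex manifold
$M$ of dimension $m$, let $1\le k\le m$ and $n\ge1$, and take coordinates at
$z^0\in M$ as in \S\ref{chart}. For each compact $Y\subset(\C^m)_n$ and each
$\ell\ge0$ there is a constant $C_{Y,\ell}$ such that, for large $N$,
$$\Big\|N^{-nk}K^N_{nk}\Big(\frac{z^1}{\sqrtn},\dots,\frac{z^n}{\sqrtn}\Big)
-K^\infty_{nkm}(z^1,\dots,z^n)\Big\|_{C^\ell(Y)}\le\frac{C_{Y,\ell}}{\sqrtn}\,.$$
Here
\begin{equation}\label{limit}
K^\infty_{nkm}
=\frac{\Ga(A_\infty)^k\wedge\beta_\infty^{[nm-nk]}}{\beta_\infty^{[nm]}}
=\frac{\mathcal Q_{nkm}\big(z^p_q,\bar z^p_q,e^{z^p\cdot\bar z^{p'}}\big)}
{\pi^{nk}(\det A_\infty)^{k(n+1)}}\,,
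\end{equation}
where $\mathcal Q_{nkm}$ is a polynomial with integer coefficients that depends
only on $n,k,m$.
\end{theo}

\begin{proof}
For $\xi\in\C^n$, expanding the exponential over multi-indices $J$ gives
$$\sum_{p,p'}\xi_p\bar\xi_{p'}\,e^{z^p\cdot\bar z^{p'}}
=\sum_J\frac1{J!}\Big|\sum_p\xi_p(z^p)^J\Big|^2\,.$$
If this vanishes, then $\sum_p\xi_pf(z^p)=0$ for all polynomials $f$, which
forces $\xi=0$ when the $z^p$ are distinct. Thus $\det A_\infty>0$ on $(\C^m)_n$.

By Theorem \ref{kernel} and (\ref{omegaN}), we have $A_N=A_\infty+O(N^{-1/2})$
and $\beta_N=\beta_\infty+O(N^{-1/2})$ in $C^{\ell+2}$ on a compact neighborhood
of $Y$ in $(\C^m)_n$. So Corollary \ref{npoint} applies there for large $N$. The
right side of (\ref{KN}) is a fixed rational function of the coefficients of
$\beta_N$, $A_N$, $\partial A_N$, $\dbar A_N$ and $\ddbar A_N$. Its denominator
involves only $\det A_N$ and the density of $\beta_N^{[nm]}$, which stay away
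from zero. This proves the estimate, with the first expression in (\ref{limit})
as the limit.

The entries of $A_\infty$ and their partial derivatives are integer polynomials
in $z^p_q$, $\bar z^p_q$ and $e^{z^p\cdot\bar z^{p'}}$. By Cramer's rule, so are
the coefficients of $\La'=(\det A_\infty)\La(A_\infty)$, and
\begin{equation}\label{cramer}
\Ga(A_\infty)=\frac{\det(\frac i2\La')}{\pi^n(\det A_\infty)^{n+1}}\,.
\end{equation}
Since $\beta_\infty^{[j]}$ is the sum of all products of $j$ distinct forms
$\frac i2dz^p_q\wedge d\bar z^p_q$, the second expression follows.
\end{proof}

\section{Formulas for the limit correlation functions}\label{formulas}

\subsection{The limit in terms of the Heisenberg kernel}

In \cite{BSZ1} the limit is also described as a rational function, homogeneous of
degree $0$, in the values and the first and second derivatives of
$$\Pi^{\mathbf H}_1(z,w)
=\pi^{-m}e^{i\operatorname{Im}(z\cdot\bar w)-\frac12|z-w|^2}
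=g(z)g(w)\,e^{z\cdot\bar w}\,,\qquad g(z)=\pi^{-m/2}e^{-|z|^2/2}\,.$$
This description follows from (\ref{limit}). Given a kernel $T(z,w)$, let
$A,B,B',C$ be the matrices whose $(p,p')$ entries are $T$, $\partial_zT$,
$\dbar_wT$, $\partial_z\dbar_wT$ at $(z,w)=(z^p,z^{p'})$, and put
$\La=C-BA^{-1}\wedge B'$. Using $\det(\frac i{2\pi}\La)/\det A$ in place of
$\Ga(A_\infty)$ in (\ref{limit}) defines a function $\mathcal R[T]$, and
$\mathcal R[e^{z\cdot\bar w}]=K^\infty_{nkm}$. As in (\ref{cramer}),
$$\mathcal R[T]=\frac{\mathcal P_{nkm}(A,B,B',C)}{\pi^{nk}(\det A)^{k(n+1)}}\,,$$
where $\mathcal P_{nkm}$ is a universal integer polynomial in the coefficients of
the four matrices. Numerator and denominator are both homogeneous of degree
$kn(n+1)$.

Now multiply $T$ by $g(z)g(w)$, and use either ordinary or covariant derivatives.
By the product rule the four matrices become
$$A\,,\qquad B+\theta A\,,\qquad B'+A\bar\theta\,,\qquad
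C+\theta\wedge B'+B\wedge\bar\theta+\theta A\wedge\bar\theta\,,$$
each multiplied on both sides by $\Delta=\operatorname{diag}(g(z^p))$, where
$\theta$ is a diagonal matrix of $(1,0)$-forms. The terms containing $\theta$ or
$\bar\theta$ cancel in $\La$, and $\Delta$ cancels in $\det\La/\det A$. Hence
$K^\infty_{nkm}=\mathcal R[\Pi^{\mathbf H}_1]$.

\subsection{Two special cases}

For $n=1$ we have $\Ga(A_\infty)=\beta_\infty/\pi$, so the limit density is
$$K^\infty_{1km}=\frac{m!}{\pi^k(m-k)!}\,.$$
Dividing (\ref{limit}) by the $n$-th power of this constant gives the normalized
limit correlations of \cite{BSZ1}. A related expression for them, as a Berezin
integral, is given in \cite{BSZ3}.

For $m=k=1$, write $\La(A_\infty)=(\lambda_{pp'}\,dz^p\wedge d\bar z^{p'})$.
Reordering the $d\bar z^{p'}$ removes the signs from the determinant, and we
obtain Hannay's permanent formula \cite{Ha},
$$K^\infty_{n11}=\frac{\operatorname{per}(\lambda_{pp'})}{\pi^n\det A_\infty}\,.$$
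At $z^1=0$ and $|z^2|^2=t$ we have $\det A_\infty=e^t-1$,
$\lambda_{11}=e^{-t}\lambda_{22}=1-t/(e^t-1)$ and
$\lambda_{12}=\lambda_{21}=1-te^t/(e^t-1)$. Thus
$$\pi^2K^\infty_{211}=\frac{e^t(e^t-1-t)^2+(e^t-1-te^t)^2}{(e^t-1)^3}\,,$$
which is the pair correlation found in \cite{Ha,BSZ1}.

\end{document}
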